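\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tp}{\tilde p}
\newcommand{\eps}{\varepsilon}
\newcommand{\HR}{\textup{\textbf{(HR)}}}
\newcommand{\HE}{\textup{\textbf{(HE)}}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\ }
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Weak error for a skew diffusion]{A short proof of the weak error bound for the Euler-type scheme of a skew diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Frikha's theorem on skew diffusions with bounded measurable drift and $\eta$-H\"older diffusion coefficient, $0<\eta\le1$: the transition density differs from that of the Euler-type scheme with step $h$ by at most a constant times $h^{\eta/2}$ times a Gaussian kernel. Without its drift, a step of the scheme is a change of the time parameter in the skew Brownian semigroup. This gives an exact formula for the local error, and a discrete Gronwall argument concludes. We also recover the two-sided Gaussian bounds for the scheme, without chaining.
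\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the problem}
Let $\alpha\in(0,1)$, and let $X$ be the real-valued weak solution of
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+(2\alpha-1)L^0_t(X).
\end{equation}
Here $W$ is a Brownian motion and $L^0$ denotes symmetric local time at zero. The drift is bounded and measurable, and $a=\sigma^2$ is $\eta$-H\"older and lies between two positive constants. The solution exists and is unique in law \cite{LG,KTZ}. For $b=0$ and $\sigma=1$ it is the skew Brownian motion \cite{HS,Lej}.

Fix $T>0$ and $N\ge1$, and put $h=T/N$, $t_i=ih$. Frikha \cite{Fr} approximates $X$ by freezing $b$ and $\sigma$ on each step while keeping the local time: $X^N_0=x$ and, for $t_i\le t\le t_{i+1}$,
\begin{equation}\label{scheme}
X^N_t=X^N_{t_i}+b(X^N_{t_i})(t-t_i)+\sigma(X^N_{t_i})(W_t-W_{t_i})
+(2\alpha-1)\big(L^0_t(X^N)-L^0_{t_i}(X^N)\big).
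\end{equation}
Each step is a scaled skew Brownian motion with constant drift, which can be sampled exactly \cite{EM}. The problem is to compare the transition densities $p$ of $X$ and $p_N$ of $X^N$.

For equations with H\"older coefficients and no local time, Mikulevi\v{c}ius and Platen \cite{MP} obtained the weak rate $h^{\eta/2}$ for smooth test functions, and Konakov and Menozzi \cite{KMe} obtained almost this rate for densities. Frikha \cite{Fr} reached the rate $h^{\eta/2}$ for the densities of \eqref{sde} and \eqref{scheme}. His argument compares three parametrix series: that of $p$, due to Kohatsu-Higa, Taguchi and Zhong \cite{KTZ}, that of $p_N$, and an intermediate one. It involves spatial Taylor expansions of three remainders, a Lipschitz estimate in time for every term of the first series, and a double regularization of the drift.

For additive noise and no local time, Bencheikh and Jourdain \cite{BJ} and Jourdain and Menozzi \cite{JM} later replaced such series by a Duhamel formula, time regularity of a density, and Gronwall's lemma; see \cite{FM} for stable noise. For bounded drift, they obtain $h^{1/2}$ in total variation \cite{BJ}, and the same rate with a logarithmic loss pointwise \cite{JM}. We know of no proof of Frikha's theorem other than the original one.

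We adopt the general plan of \cite{BJ,JM}. As in \cite{MS,KTZ,Fr}, the diffusion coefficient is frozen at the terminal point, and the telescoping identity for the scheme is that of Konakov and Mammen \cite{KMa}. Three observations make the proof short.
\begin{enumerate}
\item All the driftless frozen processes are one skew Brownian motion, run at different speeds. The local error due to $a$ is therefore a Taylor remainder in the \emph{time} parameter of one explicit kernel, which is smooth in that parameter.
\item Time regularity of $p$ is needed only with exponent $\eta/2$, and this can be read off the Duhamel formula.
\item The drift and the local time together create an error near the origin. Its sum over the grid is controlled by the first-passage decomposition of the heat kernel, so no logarithm appears, even for $\eta=1$.
\end{enumerate}
Besides textbook stochastic calculus, we use only the well-posedness of \eqref{sde} and the formula \eqref{S} for the density of the driftless skew Brownian motion. No estimate is taken from \cite{Fr} or \cite{KTZ}.

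The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. One Gaussian computation is left to Section~\ref{sec:app}.

\subsection{Assumptions and notations}
The hypotheses are those of \cite{Fr}, with constants $\eta\in(0,1]$, $L>0$ and $\lambda>1$.
\begin{itemize}
\item[\HR] The function $b$ is measurable, $|b|\le L$, and $|a(x)-a(y)|\le L|x-y|^\eta$ for all $x,y$.
\item[\HE] One has $\lambda^{-1}\le a\le\lambda$, and $\sigma=\sqrt a$.
\end{itemize}
We write $\beta=2\alpha-1$, $\gamma=\eta/2\le1/2$, $\R^*=\R\setminus\{0\}$ and $\sgn(0)=0$. Constants $C$ may vary between occurrences. They depend only on $T,L,\lambda,\eta$, and in lower bounds also on $\alpha$.

A kernel is a function on $\R\times\R^*$. The product of two kernels is $AB(x,y)=\int A(x,z)B(z,y)\,dz$, and a transition kernel at time $0$ is the identity for this product. Let $g_\theta$ be the centered Gaussian density of variance $\theta$, and $G_t(x,y)=g_{2\lambda t}(y-x)$. We use without mention that
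\[
G_sG_t=G_{s+t},\qquad\text{and}\qquad G_s\le\sqrt2\,G_t\quad\text{for }t/2\le s\le t.
\]

\section{Main results}\label{sec:main}
The variable $X_t$ has a density $p_t(x,\cdot)$ that is continuous on $\R^*$ (see \cite{KTZ}, or Lemma~\ref{lem:p} below), and we set $p(s,t,x,y)=p_{t-s}(x,y)$. Let $Q_s(z,\cdot)$ be this density at time $s$ for the equation started at $z$ with the constant coefficients $b(z)$ and $\sigma(z)$. The transition density of the scheme is then $p_N(t_j,t_i,x,y)=Q_h^{i-j}(x,y)$.

The next two statements are Theorems 2.1 and 2.2 of \cite{Fr}, with explicit variances.

\begin{thm}[Gaussian bounds for the scheme]\label{thm:bounds}
Assume \HR\ and \HE. There is $C=C(T,L,\lambda,\eta,\alpha)$ such that, with $c=8\lambda$, for $0\le j<i\le N$ and $(x,y)\in\R\times\R^*$,
\[
C^{-1}g_{(t_i-t_j)/c}(y-x)\le p_N(t_j,t_i,x,y)\le C\,g_{c(t_i-t_j)}(y-x).
\]
\end{thm}

\begin{thm}[Error on the densities]\label{thm:error}
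Assume \HR\ and \HE. There is $C=C(T,L,\lambda,\eta)$, non-decreasing in $T$, such that for $0\le j<i\le N$ and $(x,y)\in\R\times\R^*$,
\[
|(p-p_N)(t_j,t_i,x,y)|\le C\,h^{\eta/2}\,g_{4\lambda(t_i-t_j)}(y-x).
\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:error} is the main result. Its proof does not use Theorem~\ref{thm:bounds}, so a reader interested only in the rate can skip Section~\ref{sec:bounds}.
\end{rem}

\section{Proofs of Theorems \ref{thm:bounds} and \ref{thm:error}}\label{sec:proofs}
By time homogeneity we take $j=0$. We begin with the frozen kernel and the diffusion. The transition density of the skew Brownian motion is (see \cite{Lej})
\begin{equation}\label{S}
S_\theta(x,y)=g_\theta(y-x)+\beta\sgn(y)\,g_\theta(|x|+|y|).
\end{equation}
Put
\[
D_\theta(x,y)=-g'_\theta(y-x)+\beta\sgn(xy)\,g'_\theta(|x|+|y|).
\]
For $x\ne0$ this is $\partial_xS_\theta(x,y)$, and differentiating $S_\theta S_{\theta'}=S_{\theta+\theta'}$ gives $D_\theta S_{\theta'}=D_{\theta+\theta'}$ there. For $k\in\{0,1,2\}$, $m\in\{0,1\}$ and $\tau/\lambda\le\theta\le\lambda\tau$, we have
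\begin{equation}\label{gauss}
|a(x)-a(y)|^m\big(|\partial_\theta^kS_\theta|+\sqrt\tau\,|\partial_\theta^kD_\theta|\big)(x,y)\le C\tau^{m\gamma-k}G_\tau(x,y).
\end{equation}
Indeed, let $\xi$ be $y-x$ or $|x|+|y|$. Then $|\xi|\ge|y-x|$, so $|a(x)-a(y)|\le L|\xi|^\eta$ and $g_{2\theta}(\xi)\le\lambda G_\tau(x,y)$. It remains to use $\partial_\theta g_\theta=\frac12g''_\theta$ and $|\xi|^{m\eta}|g^{(l)}_\theta(\xi)|\le C\theta^{m\gamma-l/2}g_{2\theta}(\xi)$ for $l\le5$.

Define
\[
\tp_\tau(x,y)=S_{a(y)\tau}(x,y),\qquad
H_\tau(x,y)=\big[(a(x)-a(y))\,\partial_\theta S_\theta(x,y)+b(x)D_\theta(x,y)\big]_{\theta=a(y)\tau}.
\]
Since $\gamma\le1/2$, \eqref{gauss} gives, for $0<\tau\le T$,
\begin{equation}\label{H}
\tp_\tau+\tau|\partial_\tau\tp_\tau|\le CG_\tau,\qquad |H_\tau|+\tau|\partial_\tau H_\tau|\le C\tau^{\gamma-1}G_\tau.
\end{equation}

The Duhamel formula and the upper bound in the next lemma are known from \cite{KTZ}. We derive them by an argument in the manner of Bass and Perkins \cite{BP}, which also shows that the constants are uniform in the coefficients.

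\begin{lem}\label{lem:p}
For $0<t\le T$, the variable $X_t$ has a density $p_t(x,\cdot)$ continuous on $\R^*$, and
\begin{gather}
p_t=\tp_t+\int_0^tp_rH_{t-r}\,dr,\label{duhamel}\\
p_t\le CG_t,\qquad |p_t-\tp_t|\le Ct^\gamma G_t,\label{pbound}\\
|p_t-p_s|\le C\Big(\frac{t-s}{t}\Big)^{\gamma}G_t\qquad\text{for } t/2\le s\le t.\label{ptime}
\end{gather}
\end{lem}

\begin{proof}
Fix $y\neq0$ and $0<\eps<t$. By \eqref{S}, $\tp_{t-r}(X_r,y)$ is a smooth function of $(r,X_r,|X_r|)$, with bounded derivatives for $r\le t-\eps$. Apply It\^o's formula to it, using Tanaka's formula
\[
d|X_r|=\sgn(X_r)\big(b(X_r)\,dr+\sigma(X_r)\,dW_r\big)+dL^0_r(X).
\]
On $\{X_r=0\}$ the coefficient of $dL^0_r(X)$ is $-\beta g'_\theta(y)+\beta\sgn(y)g'_\theta(|y|)=0$, where $\theta=a(y)(t-r)$. By the occupation formula, $X$ spends no time at $0$. Therefore
\[
\E\,\tp_\eps(X_{t-\eps},y)=\tp_t(x,y)+\int_0^{t-\eps}\E\,H_{t-r}(X_r,y)\,dr.
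\]
Integrate this against a bounded Lipschitz function $\varphi(y)$ and let $\eps\to0$. The right side converges by \eqref{H}. By \eqref{gauss}, $\tp_\eps(z,\cdot)$ is within $C\eps^\gamma G_\eps(z,\cdot)$ of the probability density $S_{a(z)\eps}(z,\cdot)\le CG_\eps(z,\cdot)$. So $\int\tp_\eps(z,y)\varphi(y)\,dy\to\varphi(z)$ uniformly in $z$, and the left side tends to $\E\,\varphi(X_t)$. Thus $X_t$ has a density, which satisfies \eqref{duhamel} for almost every $y$.

It follows that $p_t\le CG_t+C\int_0^t(t-r)^{\gamma-1}p_rG_{t-r}\,dr$ almost everywhere. Iterating, with $A=C\Gamma(\gamma)$,
\[
p_t\le CG_t\sum_{k=0}^{n-1}\frac{(At^\gamma)^k}{\Gamma(1+k\gamma)}+\frac{A^n}{\Gamma(n\gamma)}\int_0^t(t-r)^{n\gamma-1}p_rG_{t-r}\,dr.
\]
The integral in $y$ of the last term is $(At^\gamma)^n/\Gamma(1+n\gamma)$, which tends to $0$. Hence $p_t\le CG_t$ almost everywhere, and $|p_rH_{t-r}|\le C(t-r)^{\gamma-1}G_t$ everywhere. By dominated convergence the right side of \eqref{duhamel} is continuous in $y\in\R^*$. We take it as the version of $p_t$, and \eqref{pbound} follows.

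Finally, by \eqref{duhamel},
\[
p_t-p_s=\int_s^t\Big(\partial_v\tp_v+p_vH_{t-v}+\int_0^sp_r\,\partial_vH_{v-r}\,dr\Big)dv.
\]
By \eqref{H} and \eqref{pbound}, the integrand is at most $C\big(t^{-1}+(t-v)^{\gamma-1}+(v-s)^{\gamma-1}\big)G_t$ in absolute value. This proves \eqref{ptime}.
\end{proof}

\subsection{Duhamel formula for the density of the scheme}
For $\tau\in\{t_1,\dots,t_N\}$, set
\[
K_\tau=h^{-1}\big(Q_h\tp_{\tau-h}-\tp_\tau\big),
\]
where $\tp_0$ is the identity. Summing the increments of $k\mapsto Q_h^k\tp_{t_n-t_k}$ gives
\begin{equation}\label{discrete}
Q_h^n=\tp_{t_n}+h\sum_{k=0}^{n-1}Q_h^kK_{t_n-t_k}.
\end{equation}
To compare $K$ with $H$ we use the function
\[
f_y(\tau)=\frac{\rho}{\tau}\,g_{2\lambda\tau}(\rho),\qquad \rho=|y|+\sqrt h.
\]
It is the density of the first passage time of $\sqrt{2\lambda}\,W$ at the level $\rho$.

\begin{lem}[Local error]\label{lem:K}
For $\tau\in\{t_1,\dots,t_N\}$,
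\begin{equation}\label{K}
|K_\tau|\le C\tau^{\gamma-1}G_\tau.
\end{equation}
If moreover $\tau\ge2h$ and $z,y\in\R^*$, then
\begin{equation}\label{KH}
|K_\tau-H_\tau|(z,y)\le C\big(h\tau^{\gamma-2}+h^\gamma\tau^{-1/2}\big)G_\tau(z,y)+C\sqrt h\,G_h(z,0)f_y(\tau).
\end{equation}
\end{lem}

\begin{proof}
Fix $z$ and $y$. The constant coefficients $b(z),\sigma(z)$ satisfy \HR\ and \HE. For them, Lemma~\ref{lem:p} says that, at the starting point $z$,
\begin{equation}\label{Q}
Q_h=S_{a(z)h}+b(z)\int_0^hQ_sD_{a(z)(h-s)}\,ds,\qquad Q_s\le CG_s,\qquad |Q_s-S_{a(z)s}|\le Cs^\gamma G_s.
\end{equation}
For $0\le s<h$ put
\[
\theta_s=a(z)(h-s)+a(y)(\tau-h)\in[(\tau-s)/\lambda,\ \lambda(\tau-s)].
\]
Multiply the identity in \eqref{Q} on the right by $S_{a(y)(\tau-h)}$. With all kernels evaluated at $(z,y)$, we obtain the exact formula
\begin{equation}\label{exact}
K_\tau=\frac{S_{\theta_0}-S_{a(y)\tau}}{h}+\frac{b(z)}{h}\int_0^hQ_sD_{\theta_s}\,ds,
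\qquad \theta_0-a(y)\tau=(a(z)-a(y))h.
\end{equation}
By the mean value theorem and \eqref{gauss}, the first term is bounded by $C\tau^{\gamma-1}G_\tau$. The second is bounded by $Ch^{-1}\int_0^h(\tau-s)^{-1/2}ds\;G_\tau\le C\tau^{-1/2}G_\tau$. This proves \eqref{K}.

Now let $\tau\ge2h$ and $z\ne0$. By Taylor's formula in $\theta$ and \eqref{gauss}, the first term of \eqref{exact} differs from the first term of $H_\tau$ by at most $Ch\tau^{\gamma-2}G_\tau$. For the drift terms, write
\[
Q_sD_{\theta_s}-D_{a(y)\tau}=(Q_s-S_{a(z)s})D_{\theta_s}+(D_{\theta_0}-D_{a(y)\tau})+(S_{a(z)s}D_{\theta_s}-D_{\theta_0}).
\]
By \eqref{Q} and \eqref{gauss}, the first summand is bounded by $Ch^\gamma\tau^{-1/2}G_\tau$, and the second by $Ch\tau^{-3/2}G_\tau\le Ch\tau^{\gamma-2}G_\tau$. To the third we apply Lemma~\ref{lem:comm} with $\eps=a(z)s\le\lambda h$ and $\theta=\theta_s\ge\tau/(2\lambda)$, so that $\eps+\theta=\theta_0$. It is bounded by
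\[
Ce^{-z^2/(2\lambda h)}\,\frac{\rho}{\tau}\,g_{\lambda\tau}(y)\le C\sqrt h\,G_h(z,0)f_y(\tau),
\]
because $\rho^2\le2y^2+\tau$ implies $g_{\lambda\tau}(y)\le Cg_{2\lambda\tau}(\rho)$.
\end{proof}

\begin{lem}[Discrete Gronwall lemma]\label{lem:gron}
Let $A>0$, and suppose that the kernels $e_n$ and $R_n$, $1\le n\le N$, satisfy
\[
e_n=R_n+h\sum_{k=1}^{n-1}e_kK_{t_n-t_k},\qquad |R_n|\le AG_{2t_n}.
\]
Then $|e_n|\le CAG_{2t_n}$.
\end{lem}

\begin{proof}
By \eqref{K}, $|K_\tau|\le C_0\tau^{\gamma-1}G_{2\tau}$ for a constant $C_0$. Choose $\kappa>0$ such that $C_0\int_0^\infty v^{\gamma-1}e^{-\kappa v}dv=1/2$. The integrand decreases, so $C_0h\sum_{m\ge1}t_m^{\gamma-1}e^{-\kappa t_m}\le1/2$. Induction on $n$ now gives $|e_n|\le2Ae^{\kappa t_n}G_{2t_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}
By \eqref{discrete}, Lemma~\ref{lem:gron} applies to $e_n=Q_h^n$ and $R_n=\tp_{t_n}+hK_{t_n}$. It gives $Q_h^n\le CG_{2t_n}$, which implies the upper bound.

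The lower bound starts near the diagonal, as in \cite{LM,Fr}. In place of chaining we then use the classical device of steering the process to its target by a change of drift; compare the control approach of \cite{Sh}. Put $\bar\alpha=\min(\alpha,1-\alpha)$ and $B=2\sqrt{2\lambda}\,(1+4/\bar\alpha)$.

\step{Step 1: Near the diagonal.}
The upper bound, \eqref{discrete} and \eqref{K} give $|Q_h^m-\tp_{t_m}|\le Ct_m^{\gamma-1/2}$. By \eqref{S}, $\tp_\tau(z,y)\ge(1-|\beta|)g_{a(y)\tau}(y-z)$. Hence there is $\delta>0$, depending only on $T,L,\lambda,\eta,\alpha$, such that
\begin{equation}\label{diag}
Q_h^m(z,y)\ge C^{-1}t_m^{-1/2}\qquad\text{if } 0<t_m\le\delta\text{ and }|y-z|\le B\sqrt{t_m}.
\end{equation}

\step{Step 2: Short times, at least two steps.}
Let $n\ge2$ and $t=t_n\le\delta$. Put $m=\lfloor n/2\rfloor$, $s=t-t_m$ and $v=(y-x)/s$, so that $t/2\le s\le2t_m$. Write $Z=X^N$, and let $b_r,\sigma_r$ be its frozen coefficients at time $r$. Set $\psi_r=(v-b_r)/\sigma_r$ and
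\[
\mathcal E=\exp\Big(\int_0^s\psi_r\,dW_r-\frac12\int_0^s\psi_r^2\,dr\Big),\qquad d\widetilde\P=\mathcal E\,d\P.
\]
By Girsanov's theorem, $dZ_r=v\,dr+\sigma_r\,d\widetilde W_r+\beta\,dL^0_r(Z)$ on $[0,s]$, where $\widetilde W$ is a $\widetilde\P$-Brownian motion.

The local time can be bounded uniformly in $v$. If $v\ge0$, use Tanaka's formula in the form
\[
dZ_r^+=v\mathbf 1_{\{Z_r>0\}}dr+dM_r+\alpha\,dL^0_r(Z),\qquad M_r=\int_0^r\mathbf 1_{\{Z_u>0\}}\sigma_u\,d\widetilde W_u.
\]
Integrating from the first to the last zero of $Z$ in $[0,s]$ gives $\alpha L^0_s(Z)\le2\sup_{r\le s}|M_r|$, which is trivially true if there is no zero. If $v<0$, use $Z^-$ and $1-\alpha$ instead. In both cases Doob's inequality yields $\widetilde\E L^0_s(Z)\le4\sqrt{\lambda s}/\bar\alpha$. Since $x+vs=y$,
\[
\widetilde\E|Z_s-y|\le(1+4/\bar\alpha)\sqrt{\lambda s}\le\tfrac12B\sqrt{t_m}.
\]
So the event $\mathcal A=\{|Z_s-y|\le B\sqrt{t_m}\}$ has $\widetilde\P(\mathcal A)\ge1/2$. By the Cauchy--Schwarz inequality and $\psi_r^2\le2\lambda(v^2+L^2)$,
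\[
\tfrac14\le\P(\mathcal A)\,\E\,\mathcal E^2\le\P(\mathcal A)\,e^{2\lambda(v^2+L^2)s}\le C\,\P(\mathcal A)\,e^{4\lambda(y-x)^2/t}.
\]
As $Q_h^n(x,y)=\E\,Q_h^m(Z_s,y)\ge C^{-1}t^{-1/2}\P(\mathcal A)$ by \eqref{diag}, we obtain
\begin{equation}\label{lower}
Q_h^n(x,y)\ge C^{-1}g_{t_n/(8\lambda)}(y-x).
\end{equation}

\step{Step 3: The remaining cases.}
For constant coefficients the scheme is exact, whatever its step. Let $J=\lceil T/\delta\rceil$. Apply Step~2 to the constant coefficients $b(x),\sigma(x)$ with two steps of length $h/(2J)$, and compose the resulting bound $J$ times. This proves \eqref{lower} for $n=1$ and every $h\le T$.

For general $n$, group the steps into blocks of $\max(1,\lfloor\delta/h\rfloor)$ steps, the last block possibly being shorter. There are at most $1+2T/\delta$ blocks. Each is a single step or lasts at most $\delta$, so each satisfies \eqref{lower}. Composing these bounds completes the proof.\qed

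\subsection{Proof of Theorem \ref{thm:error}}
We insert the exact density into the recursion \eqref{discrete}. Let $t=t_n$. By \eqref{duhamel}, the residual is
\[
R_n:=p_t-\tp_t-h\sum_{k=0}^{n-1}p_{t_k}K_{t-t_k}
=\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}\big(p_rH_{t-r}-p_{t_k}K_{t-t_k}\big)\,dr.
\]
The errors $e_n=p_{t_n}-Q_h^n$ satisfy the recursion of Lemma~\ref{lem:gron} with this $R_n$. It is therefore enough to prove
\begin{equation}\label{residual}
|R_n|\le Ch^\gamma G_{2t}.
\end{equation}

\step{Step 1: Reduction to the error near the origin.}
By \eqref{H}, \eqref{pbound} and \eqref{K}, the integrand is bounded by $C(t-r)^{\gamma-1}G_t$. So the terms $k=0$ and $k=n-1$ contribute at most $Ch^\gamma G_t$, and we may assume $n\ge3$.

For $1\le k\le n-2$, put $\tau=t-t_k\ge2h$ and write the integrand as
\[
(p_r-p_{t_k})H_{t-r}+p_{t_k}(H_{t-r}-H_\tau)+p_{t_k}(H_\tau-K_\tau).
\]
Since $t_k\ge r/2$, \eqref{ptime} bounds the first term by $Ch^\gamma r^{-\gamma}(t-r)^{\gamma-1}G_t$. Since $t-r\ge\tau/2$, \eqref{H} bounds the second by $Ch\tau^{\gamma-2}G_t$. For the third we use \eqref{KH}. Now
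\[
\int_0^tr^{-\gamma}(t-r)^{\gamma-1}dr=\frac{\pi}{\sin\pi\gamma},\qquad
\sum_{m\ge1}h^2t_m^{\gamma-2}=h^\gamma\sum_{m\ge1}m^{\gamma-2},\qquad
\sum_{m=1}^nh\,t_m^{-1/2}\le2\sqrt T.
\]
Hence
\[
|R_n(x,y)|\le Ch^\gamma G_t(x,y)+C\sqrt h\,\Sigma,\qquad
\Sigma=h\sum_{k=1}^{n-2}G_{t_{k+1}}(x,0)\,f_y(t-t_k).
\]

\step{Step 2: The first-passage decomposition.}
For $v\in[t-t_k,\,t-t_k+h]$ we have $f_y(t-t_k)\le2^{3/2}f_y(v)$ and $G_{t_{k+1}}\le\sqrt2\,G_{t+2h-v}$. Consequently
\[
\Sigma\le4\int_0^{t+2h}f_y(v)\,g_{2\lambda(t+2h-v)}(x)\,dv=4\,g_{2\lambda(t+2h)}(\rho+|x|).
\]
The equality is the strong Markov property of $\sqrt{2\lambda}\,W$ at its first passage at $\rho$, a level it must visit in order to reach $\rho+|x|$. Since $\rho+|x|\ge|y-x|$ and $2h\le t$, we get $\Sigma\le CG_{2t}(x,y)$. As $\sqrt h\le T^{1/2-\gamma}h^\gamma$, this proves \eqref{residual}.

Throughout the argument, $T$ has served only as an upper bound for the times involved. A constant valid for $T$ is thus valid for every smaller horizon, and $C$ can be taken non-decreasing in $T$.\qed

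\begin{rem}
The last term of \eqref{KH} comes from the jump of $D_\theta(\cdot,y)$ at $0$ and cannot be dropped. Take $a=b=1$ and $\beta\neq0$, fix $\tau$ and $y\ne0$, and let $h\to0$ with $0<z=o(\sqrt h)$. Then \eqref{exact} gives
\[
(K_\tau-H_\tau)(z,y)\longrightarrow(1-\alpha)\big(D_\tau(0-,y)-D_\tau(0+,y)\big)=-2\beta(1-\alpha)g'_\tau(y)\ne0.
\]
The remainder estimate in the appendix of the arXiv version of \cite{Fr} uses a Taylor expansion across the origin and does not record this contribution. Step~2 shows that it does not affect the rate.
\end{rem}

\section{Appendix: Proof of a technical result}\label{sec:app}
For $\beta=0$ one has $S_\eps D_\theta=D_{\eps+\theta}$. In general the defect is concentrated at starting points close to the origin.

\begin{lem}\label{lem:comm}
For $\eps,\theta>0$ and $z,y\in\R^*$,
\[
|S_\eps D_\theta-D_{\eps+\theta}|(z,y)\le12\,e^{-z^2/(2\eps)}\,\frac{|y|+\sqrt\eps}{\theta}\,g_{\eps+\theta}(y).
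\]
\end{lem}

\begin{proof}
On the half-line $\{w:wz>0\}$, the function $D_\theta(\cdot,y)$ agrees with the smooth function
\[
F(w)=-g'_\theta(y-w)+\beta\sgn(zy)\,g'_\theta(|y|+w\sgn z),\qquad w\in\R.
\]
Gaussian convolution gives $\int g_\eps(w-z)F(w)\,dw=D_{\eps+\theta}(z,y)$. On the other half-line, $|w-z|=|w|+|z|$. Therefore, by \eqref{S},
\[
(S_\eps D_\theta-D_{\eps+\theta})(z,y)=\int g_\eps(|w|+|z|)\big[(1+\beta\sgn w)D_\theta(w,y)-F(w)\big]\,dw.
\]
The bracket is bounded by $6\big(|g'_\theta(y-w)|+|g'_\theta(y+w)|\big)$, and $g_\eps(|w|+|z|)\le e^{-z^2/(2\eps)}g_\eps(w)$. By symmetry in $w$, the integral is bounded by
\[
12\,e^{-z^2/(2\eps)}\int g_\eps(y-u)\,\frac{|u|}{\theta}\,g_\theta(u)\,du
=12\,e^{-z^2/(2\eps)}\,\frac{\E|\xi|}{\theta}\,g_{\eps+\theta}(y),
\]
where $\xi$ is Gaussian with mean $y\theta/(\eps+\theta)$ and variance $\eps\theta/(\eps+\theta)$. Finally, $\E|\xi|\le|y|+\sqrt\eps$.
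\end{proof}

\end{document}
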